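# Obliquely reflected BSDEs with controlled randomisation: a necessary and sufficient condition for well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the obliquely reflected BSDEs associated with switching problems with controlled randomisation, in a non-Markovian framework and for Lipschitz drivers depending on all the components of $(Y,Z)$. For an arbitrary compact control set, arbitrary transition matrices and signed costs, and assuming only that the domain has non-empty interior, we determine exactly when these equations have a unique solution for all bounded data. The criterion is the divergence of a series built from the maximal quadratic variation of the optimal transition law. It holds when this law is Osgood continuous, and in particular for strongly convex costs. With three modes we obtain an explicit integral test: for the cost $2+|u-\frac12|^q$, the equation is well posed if and only if $q\le3$. The main tool is a Lipschitz estimate for Snell envelopes in a quadratic variation norm.

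## 1 Introduction

In an optimal switching problem, an agent moves a system between $d$ modes and pays for each move. The management of a power plant [9] is the standard example. Bénézet, Chassagneux and Richou [1] proposed a model in which the outcome of a move is uncertain. In mode $i$, the agent picks a control $u$ in a compact set $\mathcal C$ and pays the mean cost $\bar c^u_i$. The next mode is then drawn from the $i$-th row of a stochastic matrix $P^u$. Set

$$\Phi^i(y):=\max_{u\in\mathcal C}\Big\{\sum_{j=1}^dP^u_{i,j}y_j-\bar c^u_i\Big\},\qquad g^i(y):=y_i-\Phi^i(y),\qquad \mathcal D:=\bigcap_{i=1}^d\{g^i\ge0\}.$$

It is shown in [1] that the value of this *switching problem with controlled randomisation* is given by the solution, when one exists, of the obliquely reflected BSDE

$$\begin{cases}\displaystyle Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s+K_T-K_t,\\[2mm] \displaystyle Y_t\in\mathcal D,\qquad \int_0^Tg^i(Y_t)\,dK^i_t=0,\quad 1\le i\le d.\end{cases}\tag{1.1}$$

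In this work, we determine the models $(\mathcal C,P,\bar c)$ for which (1.1) is well posed for a general Lipschitz driver.

For normal reflection in a convex set, well-posedness goes back to Gegout-Petit and Pardoux [8]. Results on oblique reflection come with structural restrictions, see e.g. [7, 15]. For the classical switching problem, existence and uniqueness are known when $f^i$ depends on $z$ only through the row $z^i$ [3, 10, 12]. De Angelis, Ferrari and Hamadène [5] removed this restriction for existence in a Markovian framework, and left open both uniqueness and the non-Markovian case. Chassagneux and Richou [4] obtained a general Markovian existence result. They also proved non-Markovian well-posedness for smooth domains and smooth symmetric reflection operators, under a condition on $\xi$.

The existence results of [1] rely on [4]. In the Markovian framework, they cover uncontrolled randomisation under a copositivity condition, and one controlled example. In the non-Markovian framework, they cover two families of uncontrolled models. Uniqueness is proved there for drivers of the form $f^i(t,y^i,z^i)$.

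Our main result, Theorem 2.1, is a necessary and sufficient condition which applies to every model. The subgradients of $\Phi^i$ are the optimal laws of the next mode. Let $Q_N$ be the largest expected quadratic variation of such a law along an $N$-step process with bounded drift in $\mathcal D$, see Definition 2.1. Then (1.1) has a unique solution for all bounded data if and only if

$$\sum_{N\ge1}\frac1{N(1+Q_N)}=+\infty .$$

This condition holds for all uncontrolled models, and for all models with strongly convex costs, such as quadratic or entropic ones. It fails for the classical switching problem with $d\ge3$ modes and equal costs, so that uniqueness can fail there for a Lipschitz driver. In between lies a threshold. Suppose that there are three modes, and that the agent pays $2+|u-\frac12|^q$, with $q>1$, to reach the two other modes with probabilities $u$ and $1-u$. Then (1.1) is well posed if and only if $q\le3$.

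The difficulty lies in the $Z$-component. If two solutions satisfy $|Y-Y'|\le\varepsilon$, the usual estimate [6] bounds $Z-Z'$ only by $\sqrt\varepsilon$, which is too weak for a fixed point argument. We replace this bound by $\varepsilon\sqrt{1+Q_N}$, where $N$ is a power of $1/\varepsilon$. To do so, we show that the Snell envelope is almost a contraction for a quadratic variation seminorm along stopping times. Conversely, when the series converges, we use nearly extremal processes for $Q_N$ to merge two different solutions before time $T$.

Seminorms of this type come from the theory of Dirichlet processes [2]. We also use the envelope formula of parametric optimisation, see e.g. [14], and a weighted maximum norm in the spirit of Harrison and Reiman [11]. An earlier local Lipschitz estimate for the martingale part of scalar reflected BSDEs is due to Lionnet [13].

Section 2 contains the main results and their proofs. In Section 3 we evaluate the criterion. The Appendix deals with drivers that do not depend on $(y,z)$.

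**Notations.** We denote by $|\cdot|$ the maximum norm on $\mathbb R^d$, by $|\cdot|_1$ the $\ell^1$ norm, and by $|\cdot|_2$ the Euclidean norm of a vector or a matrix. The canonical basis is $(e_i)$, and $\mathbf 1:=\sum_ie_i$.

The process $(W_t)_{t\ge0}$ is a $\kappa$-dimensional Brownian motion, $(\mathcal F_t)$ is its augmented filtration, and $\mathbb E_\theta:=\mathbb E[\,\cdot\,|\mathcal F_\theta]$. The spaces $\mathbb S^2$, $\mathbb H^2$ and $\mathbb A^2$ consist respectively of continuous adapted processes with square integrable supremum, of predictable processes in $L^2(dt\otimes d\mathbb P)$, and of elements of $\mathbb S^2$ starting from $0$ with nondecreasing components. Solutions of (1.1) are sought in $\mathbb S^2\times\mathbb H^2\times\mathbb A^2$.

We write $\|Y\|_{\infty,[a,b]}$ for the essential supremum of $|Y|$ on $[a,b]$, and

$$\|F\|_{1,[a,b]}:=\sup_\theta\Big\|\mathbb E_\theta\int_\theta^b|F_t|\,dt\Big\|_{L^\infty},\qquad \|Z\|^2_{2,[a,b]}:=\sup_\theta\Big\|\mathbb E_\theta\int_\theta^b|Z_t|_2^2\,dt\Big\|_{L^\infty},$$

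where $\theta$ runs over the stopping times in $[a,b]$. The interval is omitted when it is the whole interval of definition.

We shall use the classical *energy inequality*: if $A$ is continuous, adapted and nondecreasing, and $\mathbb E_\theta[A_\infty-A_\theta]\le c$ for all $\theta$, then $\mathbb E_\theta[(A_\infty-A_\theta)^2]\le2c^2$.

## 2 Well-posedness of the obliquely reflected BSDE

### 2.1 Framework and main results

Let $T>0$ and $d\ge2$. Let $\mathcal C$ be a compact metric space and let $u\mapsto(P^u,\bar c^u)$ be continuous, with $P^u$ stochastic and $\bar c^u\in\mathbb R^d$. We always work under the following assumption.

**Assumption 2.1.**

i) $P^u_{i,i}=0$ for all $u$ and $i$.

ii) $\mathcal D$ has non-empty interior.

The first point is a normalisation of the condition $P^u_{i,i}\ne1$ of [1]. Indeed, dividing $(P^u_{i,j})_{j\ne i}$ and $\bar c^u_i$ by $1-P^u_{i,i}$, and deleting the diagonal, does not change the sign of $g^i$.

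The function $\Phi^i$ is convex, nondecreasing and independent of $y_i$. It satisfies $\Phi^i(y+h\mathbf 1)=\Phi^i(y)+h$, and so it is $1$-Lipschitz for $|\cdot|$. Its subdifferential $\partial\Phi^i(y)$ is the convex hull of the optimal rows $P^u_{i,\cdot}$. In particular, it consists of probability vectors $p$ with $p_i=0$.

The data $(\xi,f)$ are called *standard* if $\xi\in L^2(\mathcal F_T)$ takes values in $\mathcal D$, $f$ is predictable, $f(\cdot,0,0)\in\mathbb H^2$, and, for some $L\ge1$,

$$|f(t,y,z)-f(t,y',z')|\le L(|y-y'|+|z-z'|_2).$$

They are called *bounded* if moreover $\xi\in L^\infty$ and $\|f(\cdot,0,0)\|_1<+\infty$. This class contains the non-Markovian data considered in [1, Section 3.3].

**Definition 2.1.** For $N\ge1$ and $R>0$, let

$$\mathcal D_{N,R}:=\{y:\ |y|\le R,\ g^j(y)\ge1/N\text{ for all }j\}.$$

An *$(i,N,R)$-chain* is a sequence $(X_k,p_k)_{0\le k\le N}$, adapted to a filtration $(\mathcal G_k)$ on a finite probability space, such that $X_k\in\mathcal D_{N,R}$ and $p_k\in\partial\Phi^i(X_k)$. Its *energy* and its *drift* are

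$$\mathcal E:=\sum_{k<N}|p_{k+1}-p_k|_2^2,\qquad \mathcal B:=\sum_{k<N}\big|\mathbb E[X_{k+1}-X_k|\mathcal G_k]\big|.$$

We denote by $Q_N(R)$ the supremum of $\mathbb E[\mathcal E]$ over all $i$ and all $(i,N,R)$-chains with $\mathcal B\le1$ a.s., with $\sup\emptyset=0$.

The number $Q_N(R)$ depends only on the model. It is nondecreasing in $N$ and $R$, and $Q_N(R)\le2N$.

**Theorem 2.1.** *The following assertions are equivalent.*

*i) The model satisfies*

$$\sum_{N\ge1}\frac1{N(1+Q_N(R))}=+\infty\quad\text{for every }R>0.\tag{O}$$

*ii) For all bounded data, (1.1) has a unique solution.*

*iii) Equation (1.1) has at most one solution for all bounded data such that $\xi$ is deterministic and $f(t,\cdot)$ is an affine function of $z$ alone.*

*When they hold, the Picard iterates started from $(0,0)$ converge to the solution in the norm $\|Y\|_\infty+\|Z\|_2$.*

The restriction to bounded data cannot be dropped as soon as the control plays a role.

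**Theorem 2.2.** *Assume that some $\Phi^i$ is not affine on $\mathcal D$. Then there are standard data, with $\xi$ deterministic and $f$ affine in $z$, for which (1.1) has two different solutions with bounded $Y$-components.*

**Remark 2.1.** When (O) fails, we prove that uniqueness fails. We make no claim about existence in that case.

Translating $y$ by an interior point of $\mathcal D$ changes only the costs, see [1, Section 2.2], and affects none of these statements. In the rest of this section and in the Appendix, we therefore assume that

$$\hat c:=\min_ig^i(0)>0.$$

By monotonicity and Cauchy condensation, for every integer $a\ge1$,

$$\sum_N\frac1{N(1+Q_N(R))}=+\infty\iff\sum_n\frac1{1+Q_{2^{an}}(R)}=+\infty.\tag{2.1}$$

We also need to consider chains with a larger drift.

**Lemma 2.1.** *Every $(i,N,R)$-chain satisfies $\mathbb E[\mathcal E]\le(Q_N(R)+2)(1+\mathbb E[\mathcal B])$.*

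**Proof.** Cut the steps into consecutive blocks, closing a block with the step that makes its drift exceed $1$. There are at most $1+\mathcal B$ blocks. The drift of the step from $k$ to $k+1$ is $\mathcal G_k$-measurable, so we can stop the chain just before a closing step. Conditionally on the past at the start of a block, the stopped chain has drift at most $1$, hence expected energy at most $Q_N(R)$. The closing step adds at most $2$. ∎

### 2.2 Proof of existence and uniqueness

#### 2.2.1 Preliminary estimates

We start with drivers that do not depend on $(y,z)$. The next result is proved in the Appendix.

**Proposition 2.1.** *Let $\xi\in L^2(\mathcal F_T)$ be $\mathcal D$-valued and let $F\in\mathbb H^2$. Then (1.1) with driver $F$ has a unique solution, and*

$$dY_t=-G_t\,dt+Z_t\,dW_t\quad\text{with }|G_t|\le|F_t|.\tag{2.2}$$

*If $Y'$ corresponds to $(\xi',F')$, then for all stopping times $\sigma\le\tau\le T$,*

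$$|Y_\sigma-Y'_\sigma|\le\mathbb E_\sigma\Big[|Y_\tau-Y'_\tau|+\int_\sigma^\tau|F_t-F'_t|\,dt\Big].\tag{2.3}$$

Fix stopping times $\sigma\le\tau\le T$. A *partition* is a finite sequence of stopping times $\sigma\le\theta_0\le\dots\le\theta_n\le\tau$. Let $X$ be a family of real random variables $X_\theta\in L^2(\mathcal F_\theta)$ indexed by stopping times, for instance the values of a process. Write $\Delta_kX:=X_{\theta_{k+1}}-X_{\theta_k}$, and define

$$\begin{aligned}\mathsf V(X)^2&:=\operatorname{ess\,sup}\ \mathbb E_\sigma\sum_k|\Delta_kX|^2,\\ \mathsf D(X)^2&:=\operatorname{ess\,sup}\ \mathbb E_\sigma\sum_k|\mathbb E_{\theta_k}\Delta_kX|^2,\\ \mathsf M(X)&:=\operatorname{ess\,sup}\ \mathbb E_\sigma\sum_k|\mathbb E_{\theta_k}\Delta_kX|,\end{aligned}$$

where the suprema run over all partitions. The maps $\mathsf V,\mathsf D,\mathsf M$ are subadditive, and homogeneous for bounded $\mathcal F_\sigma$-measurable scalars. We have $\mathsf D\le\mathsf V$. We shall use four further properties.

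**(P1)** If $|X|\le a$, then $\mathsf V(X)^2\le a^2+2a\,\mathsf M(X)$. This follows from $|\Delta_kX|^2=\Delta_k(X^2)-2X_{\theta_k}\Delta_kX$.

**(P2)** For a continuous semimartingale, $\mathbb E_\sigma[\langle X\rangle_\tau-\langle X\rangle_\sigma]\le\mathsf V(X)^2$, by Fatou's lemma. For a square integrable martingale, $\mathsf V(X)^2=\mathbb E_\sigma|X_\tau-X_\sigma|^2$.

**(P3)** Let $X$ be a process, let $\sigma=\tau_0\le\tau_1\le\dots\le\tau$, and let $\mathsf V_n$ refer to $[\tau_n,\tau_{n+1}]$. Then $\mathbb E_\sigma\sum_n\mathsf V_n(X)^2\le\mathsf V(X)^2$. Indeed, two partitions of $[\tau_n,\tau_{n+1}]$ can be pasted along an event of $\mathcal F_{\tau_n}$. Hence $\mathsf V_n(X)^2$ is an increasing limit along a sequence of partitions, and it remains to concatenate these partitions.

We say that $X$ is *$R$-regular* if it is $\mathcal D$-valued, $|X|\le R$, and $dX=-G\,dt+Z\,dW$ with $\|G\|_1\le R$.

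**(P4)** If $X$ is $R$-regular, then $\mathsf V(X^j)^2\le3R^2$ by (P1). Moreover $\mathsf M(\psi(X))\le4R$ for every convex $1$-Lipschitz function $\psi$. Indeed, Jensen's inequality gives $\mathbb E_{\theta_k}\Delta_k\psi(X)\ge-|\mathbb E_{\theta_k}\Delta_kX|$, so that

$$|\mathbb E_{\theta_k}\Delta_k\psi(X)|\le\mathbb E_{\theta_k}\Delta_k\psi(X)+2|\mathbb E_{\theta_k}\Delta_kX|.\tag{2.4}$$

#### 2.2.2 A Lipschitz estimate for Snell envelopes

Let $\Gamma$ be an optional subset of $[\sigma,\tau]$, with closed sections, which contains $\tau$. For a stopping time $\theta$ in $[\sigma,\tau]$, and an optional process $X$ with square integrable supremum, we set

$$\hat\theta:=\inf\{t\ge\theta:t\in\Gamma\},\qquad X^\Gamma_\theta:=\mathbb E_\theta[X_{\hat\theta}].$$

**Lemma 2.2.** *We have*

$$\mathsf M(X^\Gamma)\le\mathsf M(X),\qquad\mathsf D(X^\Gamma)\le\mathsf D(X),\qquad\mathsf V(X^\Gamma)\le\mathsf V(X)+\mathsf D(X).$$

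*On the right-hand sides, it is enough to use partitions with values in $\Gamma\cup\{\sigma\}$.*

**Proof.** Fix a partition $(\theta_k)_{k\le n}$ and set $d_k:=\mathbb E_{\hat\theta_k}[X_{\hat\theta_{k+1}}-X_{\hat\theta_k}]$. On the event $\{\theta_{k+1}\le\hat\theta_k\}\in\mathcal F_{\hat\theta_k}$, we have $\hat\theta_{k+1}=\hat\theta_k$, and so $d_k=0$. Therefore $d_k=d_k1_{\{\hat\theta_k<\theta_{k+1}\}}$ is $\mathcal F_{\theta_{k+1}}$-measurable, and $A_k:=\sum_{l<k}d_l$ is $\mathcal F_{\theta_k}$-measurable.

Let $M_t:=\mathbb E_t[X_{\hat\theta_n}-A_n]$. By the Doob decomposition, $X_{\hat\theta_k}=M_{\hat\theta_k}+A_k$. Conditioning on $\mathcal F_{\theta_k}$ gives $X^\Gamma_{\theta_k}=M_{\theta_k}+A_k$, that is,

$$\Delta_kX^\Gamma=\Delta_kM+d_k.$$

The first two inequalities now follow from Jensen's inequality. By orthogonality of martingale increments,

$$\mathbb E_\sigma\sum_k|\Delta_kM|^2\le\mathbb E_\sigma|M_{\hat\theta_n}-M_\sigma|^2\le\mathbb E_\sigma\Big[|X_{\hat\theta_0}-X_\sigma|^2+\sum_k|X_{\hat\theta_{k+1}}-X_{\hat\theta_k}|^2\Big].$$

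Minkowski's inequality gives the third one. ∎

We call *reward* a process $S_t=\tilde S_t+\chi1_{\{t=\tau\}}$ on $[\sigma,\tau]$, with $\tilde S\in\mathbb S^2$ and $0\le\chi\in L^2(\mathcal F_\tau)$. Let $\mathcal RS$ be its Snell envelope. We recall from [6, Sections 2 and 5] that $\mathcal RS$ is the continuous solution of the scalar reflected BSDE with driver $0$, obstacle $\tilde S$ and terminal value $S_\tau$. Moreover, the first time after $\theta$ at which $\mathcal RS=S$ is optimal from $\theta$.

**Proposition 2.2.** *For two rewards $S$ and $S'$,*

$$\mathsf D(\mathcal RS-\mathcal RS')\le\mathsf D(S-S'),\qquad\mathsf V(\mathcal RS-\mathcal RS')\le\mathsf V(S-S')+\mathsf D(S-S').$$

*Consequently, for every $m>0$, the seminorm $\mathsf N:=\mathsf V+m\mathsf D$ satisfies*

$$\mathsf N(\mathcal RS-\mathcal RS')\le(1+1/m)\,\mathsf N(S-S').\tag{2.5}$$

**Proof.** Let $X:=S-S'$. For $0\le j\le n$, set $S^j:=S'+\frac jnX$ and $\Gamma_j:=\{\mathcal RS^j=S^j\}$. Using the optimal time of each of two consecutive problems in the other one, we get

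$$\tfrac1nX^{\Gamma_j}_\theta\le(\mathcal RS^{j+1}-\mathcal RS^j)_\theta\le\tfrac1nX^{\Gamma_{j+1}}_\theta .$$

Summing over $j$ yields

$$\Big|(\mathcal RS-\mathcal RS')_\theta-\frac1n\sum_{j<n}X^{\Gamma_j}_\theta\Big|\le\frac2n\,\mathbb E_\theta\sup_t|X_t|.$$

We fix a partition, apply Lemma 2.2 to each $X^{\Gamma_j}$, and let $n\to\infty$. ∎

#### 2.2.3 Stability of the $Z$-component

Here we fix $R\ge\max(1,\hat c)$. The constants $C$ depend only on $R$ and on the model.

Let $\eta$ be a smooth probability density supported in $\{|w|\le\hat c/4\}$. For $0<r<1$, define

$$\Phi^i_r(y):=\int\Phi^i((1-r)y+rw)\,\eta(w)\,dw.$$

This function is smooth and convex. Its gradient is a nonnegative vector of mass at most $1$, and its second and third derivatives are bounded by $C/r$ and $C/r^2$. On $\{|y|\le R\}$, we have $|\Phi^i_r-\Phi^i|\le2Rr$.

**Lemma 2.3.** *Let $r$ be small enough and $N:=\lceil r^{-8}\rceil$. For every $R$-regular process $X$, every interval $[\sigma,\tau]$ and all $i,j$,*

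$$\mathsf V(\partial_j\Phi^i_r(X))^2\le C(1+Q_N(R)).$$

**Proof.** Write $H:=\partial_j\Phi^i_r(X)$.

1\. Let $\zeta_0:=\sigma$ and $\zeta_{l+1}:=\inf\{t\ge\zeta_l:|X_t-X_{\zeta_l}|\ge r^3\}\wedge\tau$. By (P4), the index $J:=\min\{l:\zeta_l=\tau\}$ satisfies $\mathbb E_\sigma J\le Cr^{-6}$. Let $\Gamma:=\{\zeta_0,\dots,\zeta_J\}$.

We have $|H-H^\Gamma|\le Cr^2$. Itô's formula, (P2) and (P4) give $\mathsf M(H)\le Cr^{-2}$. By Lemma 2.2 and (P1), it follows that $\mathsf V(H-H^\Gamma)\le C$. By Lemma 2.2 again, it remains to bound $\mathbb E_\sigma\sum_k|\Delta_kH|^2$ for partitions with values in $\Gamma$.

2\. Take such a partition. After adding $\tau$ and listing the distinct values in increasing order, we may assume that $\theta_{k+1}>\theta_k$ unless $\theta_k=\tau$. Then $\theta_k\ge\zeta_k$, and so

$$\mathbb P(\theta_N<\tau|\mathcal F_\sigma)\le\mathbb E_\sigma J/N\le Cr^2.$$

Since $|\Delta_kH|\le Cr^{-1}|\Delta_kX|$, (P4) on $[\theta_N,\tau]$ shows that the terms with $k\ge N$ contribute at most $C$.

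3\. For the first $N$ terms, we work under $\mathbb P(\cdot|A)$, where $A\in\mathcal F_\sigma$ has positive probability. Approximate $X_{\theta_k}$ uniformly by $\mathcal F_{\theta_k}$-measurable variables $\tilde X_k$ taking finitely many values in $\mathcal D\cap\{|y|\le R\}$. For a fine enough approximation, $(\tilde X_k)_{k\le N}$ has expected drift at most $R+1$ in its own filtration.

For $w$ in the support of $\eta$, concavity gives $g^l((1-r)\tilde X_k+rw)\ge r\hat c/2\ge1/N$ for all $l$. These points, with a fixed selection of subgradients, thus form an $(i,N,R)$-chain. Jensen's inequality in $w$ and Lemma 2.1 give

$$\mathbb E\Big[\sum_{k<N}|\nabla\Phi^i_r(\tilde X_{k+1})-\nabla\Phi^i_r(\tilde X_k)|_2^2\,\Big|\,A\Big]\le(Q_N(R)+2)(R+2).$$

We conclude by continuity of $\nabla\Phi^i_r$, since $A$ is arbitrary. ∎

We can now prove the key estimate. It holds for every model. We set

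$$\Theta(\varepsilon):=1+Q_{\lceil\varepsilon^{-16}\rceil}(R).$$

**Proposition 2.3.** *Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions with drivers $F,F'\in\mathbb H^2$. Assume that $|Y|$, $|Y'|$, $\|F\|_1$ and $\|F'\|_1$ are at most $R$. If $\varepsilon>0$ and $\|Y-Y'\|_{\infty,[a,b]}\le\varepsilon$, then*

$$\|Z-Z'\|_{2,[a,b]}\le C\Big(\varepsilon\sqrt{\Theta(\varepsilon)}+\|F-F'\|_{1,[a,b]}\Big).\tag{2.6}$$

**Proof.** By (2.2), $Y$ and $Y'$ are $R$-regular. Properties (P1) and (P2) give

$$\|Z-Z'\|^2_{2,[a,b]}\le d(\varepsilon^2+4R\varepsilon).\tag{2.7}$$

We may therefore assume that $\varepsilon$ is small, in terms of $R$ and the model. Set $r:=\varepsilon^2$ and $U:=Y-Y'$.

1\. *Linearisation.* Let $p^i_t:=\int_0^1\nabla\Phi^i_r(Y'_t+sU_t)\,ds$. Then

$$\Phi^i(Y)-\Phi^i(Y')=p^i\cdot U+\rho^i,\qquad\rho^i:=(\Phi^i-\Phi^i_r)(Y)-(\Phi^i-\Phi^i_r)(Y').$$

We have $|\rho^i|\le4Rr$, and $\mathsf M(\rho^i)\le16R$ by (P4). Each process $Y'+sU$ is $R$-regular. By (P1), Lemma 2.3 and Jensen's inequality, we get, on every interval,

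$$\mathsf V(\rho^i)\le C\varepsilon,\qquad\mathsf V(p^i_j)^2\le C\Theta(\varepsilon).\tag{2.8}$$

2\. *Localisation.* Let $\gamma:=\hat c/(4R+2)$ and $m:=2/\gamma$, so that $(1+1/m)(1-\gamma)\le1-\gamma/2$. Choose $0<\delta\le\hat c/16$ such that

$$(1+1/m)(1+m)\,d(2R+1)\,\delta\le\gamma/4.$$

Given a stopping time $\tau_0$ in $[a,b]$, define

$$\tau_{n+1}:=\inf\Big\{t\ge\tau_n:|Y_t-Y_{\tau_n}|\vee\max_i|p^i_t-p^i_{\tau_n}|\ge\delta\Big\}\wedge b.$$

By (P4) and (2.8), the number $J$ of indices $n$ with $\tau_n<b$ satisfies $\mathbb E_{\tau_0}J\le C\Theta(\varepsilon)$.

3\. *Estimate on one interval.* We work on $[\sigma,\tau]:=[\tau_n,\tau_{n+1}]$, with $\mathsf N=\mathsf V+m\mathsf D\le(1+m)\mathsf V$. Put

$$w:=(R+1)\mathbf 1-Y_\sigma\in[1,2R+1]^d,\qquad\nu:=\max_j\frac{\mathsf N(U^j)}{w_j},$$

$$E_n:=\varepsilon+\varepsilon\sum_{i,j}\mathsf V(p^i_j)+\Big(\mathbb E_\sigma\Big(\int_\sigma^\tau|F-F'|\,dt\Big)^2\Big)^{1/2}.$$

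The variable $\nu$ is finite by (P4). Fix a mode $i$.

3.a. On $\{g^i(Y_\sigma)>\hat c/4\}$, both $g^i(Y)$ and $g^i(Y')$ stay positive on $[\sigma,\tau]$, provided $\varepsilon\le\hat c/16$. There, $U^i+\int_\sigma^\cdot(F^i-F'^i)\,dt$ is a martingale, and (P2) gives $\mathsf N(U^i)\le CE_n$.

3.b. Consider now the event $\{g^i(Y_\sigma)\le\hat c/4\}$. By convexity, for $|y|\le R$,

$$\nabla\Phi^i_r(y)\cdot y\ge\Phi^i_r(y)-\Phi^i_r(0)\ge\Phi^i(y)+\hat c-4Rr.$$

Taking $y=Y'_\sigma+sU_\sigma$ and integrating in $s$, we obtain $p^i_\sigma\cdot Y_\sigma\ge Y^i_\sigma+\hat c/2$ for small $\varepsilon$. Hence

$$p^i_\sigma\cdot w\le w_i-\hat c/2\le(1-\gamma)w_i.\tag{2.9}$$

The process $Y^i+\int_\sigma^\cdot F^i\,dt$ is the Snell envelope of the reward

$$S_t:=\int_\sigma^tF^i_s\,ds+\Phi^i(Y_t)+g^i(Y_\tau)1_{\{t=\tau\}}.$$

The same holds with primes, and

$$S-S'=p^i_\sigma\cdot U+(p^i-p^i_\sigma)\cdot U+\rho^i+\int_\sigma^\cdot(F^i-F'^i)\,dt+\chi1_{\{\cdot\,=\tau\}},\qquad|\chi|\le2\varepsilon.$$

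By (2.9), the first term satisfies $\mathsf N(p^i_\sigma\cdot U)\le(1-\gamma)w_i\nu$. The increments of the second term are $(p^i_{\theta_k}-p^i_\sigma)\cdot\Delta_kU+\Delta_kp^i\cdot U_{\theta_{k+1}}$, so that

$$\mathsf V((p^i-p^i_\sigma)\cdot U)\le\delta\sum_j\mathsf V(U^j)+\varepsilon\sum_j\mathsf V(p^i_j)\le d(2R+1)\delta\nu+E_n.$$

The last three terms have seminorm at most $CE_n$. From (2.5) and the choice of $m$ and $\delta$, we deduce

$$\mathsf N(U^i)\le(1-\gamma/4)\,w_i\,\nu+CE_n.$$

3.c. The two cases give $\nu\le(1-\gamma/4)\nu+CE_n$, hence $\nu\le CE_n$. By (P2),

$$\mathbb E_{\tau_n}\int_{\tau_n}^{\tau_{n+1}}|Z-Z'|_2^2\,dt\le CE_n^2\,1_{\{\tau_n<b\}}.$$

4\. *Summation.* We sum over $n$ and use (P3), (2.8) and the bound on $J$. This gives

$$\mathbb E_{\tau_0}\int_{\tau_0}^b|Z-Z'|_2^2\,dt\le C\varepsilon^2\Theta(\varepsilon)+C\,\mathbb E_{\tau_0}\Big(\int_{\tau_0}^b|F-F'|\,dt\Big)^2.$$

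The energy inequality concludes the proof. ∎

#### 2.2.4 Proof of i) ⇒ ii) in Theorem 2.1

Fix bounded data. For $(\tilde Y,\tilde Z)\in\mathbb S^2\times\mathbb H^2$, let $\mathcal S(\tilde Y,\tilde Z):=(Y,Z)$ be given by Proposition 2.1 with $F=f(\cdot,\tilde Y,\tilde Z)$. The solutions of (1.1) correspond to the fixed points of $\mathcal S$. Let $\mathcal A_0$ be the set formed by $(0,0)$, its iterates, and all the fixed points. The sets $\mathcal A_{n+1}:=\mathcal S(\mathcal A_n)$ are decreasing.

1\. *Uniform bounds.* By (2.2), we can write $G=G^0+G^1$, with $|G^0|\le|f(\cdot,0,0)|$ and $|G^1|\le L(|\tilde Y|+|\tilde Z|_2)$. The process $Y^0_t:=\mathbb E_t[\xi+\int_t^TG^0\,ds]$ is bounded in terms of the data. By (P1) and (P2), so is $\|Z^0\|_2$, where $Z^0$ is its martingale integrand.

Let $\beta:=1+8dL^2$ and $I_\sigma(Y,Z):=\mathbb E_\sigma\int_\sigma^Te^{\beta t}(|Y|_2^2+|Z|_2^2)\,dt$. Itô's formula for $e^{\beta t}|Y-Y^0|_2^2$ and Young's inequality give

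$$|Y_\sigma-Y^0_\sigma|_2^2+I_\sigma(Y-Y^0,Z-Z^0)\le\frac1{\beta-1}\mathbb E_\sigma\int_\sigma^Te^{\beta t}|G^1|_2^2\,dt\le\frac14I_\sigma(\tilde Y,\tilde Z).$$

Thus $|Y_\sigma|_2^2+I_\sigma(Y,Z)\le C+\frac12I_\sigma(\tilde Y,\tilde Z)$. It follows that $\|Y\|_\infty+\|Z\|_2$ is bounded on $\mathcal A_0$. In particular, Proposition 2.3 applies to any two elements of $\mathcal A_1$, with a common $R$.

2\. *An Osgood argument.* Let $e(t)$ and $z(a,b)$ be the limits, as $n\to\infty$, of the diameters of $\mathcal A_n$ for $\|Y\|_{\infty,[t,T]}$ and for $\|Z\|_{2,[a,b]}$. These functions are bounded, $e$ is nonincreasing, and $e(T)=0$. With $h:=b-a$, (2.3) and (2.6) give, for every $\varepsilon>e(a)$,

$$e(a)\le e(b)+L\big(he(a)+\sqrt h\,z(a,b)\big),\qquad z(a,b)\le C\big(\varepsilon\sqrt{\Theta(\varepsilon)}+he(a)+\sqrt h\,z(a,b)\big).$$

The first inequality shows that $e$ is continuous. Together, they give $h_0>0$ such that

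$$e(a)-e(b)\le C\varepsilon\sqrt{h\,\Theta(\varepsilon)}\qquad\text{whenever }h\le h_0\text{ and }\varepsilon>e(a).$$

Suppose that $e(0)>0$. For large $n$, choose $t_n$ with $e(t_n)=2^{-n}$. Taking $\varepsilon=2^{1-n}$, we get $t_{n+1}-t_n\ge c/\Theta(2^{1-n})$ for some $c>0$. By (O) and (2.1), these lower bounds have an infinite sum. This contradicts $t_n\le T$, so $e(0)=0$.

3\. *Conclusion.* By (2.7), we also have $z(0,T)=0$. Hence $\mathcal S$ has at most one fixed point, and the iterates form a Cauchy sequence for $\|Y\|_\infty+\|Z\|_2$. By (2.3) and (2.7), $\mathcal S$ is continuous on bounded sets for this norm. The limit is therefore a fixed point. ∎

### 2.3 Construction of two solutions

The implication ii) ⇒ iii) is obvious. We prove iii) ⇒ i) and Theorem 2.2 by the same construction. We build two processes forward in time, and only then define the driver.

A *pair* on a time interval consists of two continuous $\mathcal D$-valued processes

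$$dY=-F\,dt-dK+Z\,dW,\qquad dY'=-F'\,dt-dK'+Z'\,dW,$$

where $K$ and $K'$ have nondecreasing components and $g^j(Y)\,dK^j=g^j(Y')\,dK'^j=0$ for all $j$. We write $U:=Y-Y'$.

Assume that some $\Phi^i$ is not affine on $\mathcal D$. For each such $i$, fix two interior points $x^{i,1},x^{i,2}$ and distinct subgradients $p^{i,l}\in\partial\Phi^i(x^{i,l})$, $l=1,2$. Take $R$ and $N_0$ so large that these points and $0$ belong to $\mathcal D_{N_0,R}$, and write $Q_N:=Q_N(R)$. A chain which jumps from $x^{i,1}$ to $x^{i,2}$ with small probability shows that $Q_{N_0}>0$. Below, the constants may depend on these choices, but not on $N$ or $m$.

**Lemma 2.4.** *There are positive constants $c_0,L_0,C$ with the following property. Let $N\ge N_0$ and $m\ge1$ be integers, and set*

$$\varepsilon:=c_0/N,\qquad h:=1/(mQ_N).$$

*For every $t_0\ge0$ and $v_0\in\{\pm e_1,\dots,\pm e_d\}$, there is a pair on $[t_0,t_1]:=[t_0,t_0+4h]$, depending only on the increments of $W$ after $t_0$, such that:*

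*a) $Y'_{t_0}=Y'_{t_1}=0$, $Y_{t_0}=\varepsilon v_0$, $Y_{t_1}\in\{0,\pm\frac\varepsilon2e_1,\dots,\pm\frac\varepsilon2e_d\}$ and $\mathbb P(Y_{t_1}\ne0)\le2^{-5}$;*

*b) $|F-F'|\le L_0|Z-Z'|_2$;*

*c) $|Y|+|Y'|\le C$, $|dK|\le|F|\,dt$ and $|dK'|\le|F'|\,dt$;*

*d) $\|F\|_1+\|F'\|_1\le Cm$ and $\mathbb E\int_{t_0}^{t_1}(|F|^2+|F'|^2)\,dt\le C(mN)^4$.*

**Proof.**

1\. *Choice of a chain.* Take an $(i,N,R)$-chain with $\mathcal B\le1$ and $\mathbb E[\mathcal E]\ge Q_N/2$. Then $\Phi^i$ is not affine on $\mathcal D$. By conditioning, we may assume that $\mathcal G_0$ is trivial.

We split each step into two. An independent fair coin decides whether the original step is performed, and its outcome revealed, in the first or in the second of them. If $\Delta$ is the original increment of $p$, the first new increment has conditional variance

$$\tfrac12\mathbb E[|\Delta|_2^2|\mathcal G_k]-\tfrac14|\mathbb E[\Delta|\mathcal G_k]|_2^2\ge\tfrac14\mathbb E[|\Delta|_2^2|\mathcal G_k].$$

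We keep the notation $(X_k,p_k,\mathcal G_k)$ for the new chain. It has $2N$ steps and drift at most $2$. Let $(\bar X_k,\bar p_k):=\mathbb E[(X_{k+1},p_{k+1})|\mathcal G_k]$. Then

$$\mathbb E\sum_k|p_{k+1}-\bar p_k|_2^2\ge\frac{Q_N}8,\qquad\mathbb E\Big[\sum_{l\ge k}|p_{l+1}-\bar p_l|_2^2\,\Big|\,\mathcal G_k\Big]\le Q_N.\tag{2.10}$$

The second bound holds because the remaining part of the original chain still has drift at most $1$.

Next, we lower the $i$-th coordinate of each of the points $x=X_k$ and $x=x^{i,l}$ to $\Phi^i(x)+1/N$. This leaves $\partial\Phi^i(x)$ unchanged and does not decrease $g^j(x)$ for $j\ne i$. By (2.4), the drift remaining after any time has conditional expectation at most $C$. We call *nodes* the resulting values of $(X_k,p_k)$ and $(x^{i,l},p^{i,l})$. A node $(x,p)$ satisfies

$$|x|\le C,\qquad g^i(x)=1/N,\qquad g^j(x)\ge1/N\ \text{ for all }j,\qquad p\in\partial\Phi^i(x).$$

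2\. *Choice of directions.* Define the seminorm $\|v\|_*^2:=\mathbb E\sum_k((p_{k+1}-\bar p_k)\cdot v)^2$. We have $\|e_i\|_*=0$. By (2.10), $\|v\|_*^2\le Q_N|v|_2^2$, and $\|e_j\|_*^2\ge Q_N/(8d)$ for some $j\ne i$.

The hyperplanes $H_l:=\{v:v_i=p^{i,l}\cdot v\}$, $l=1,2$, are distinct. Hence $v_0=\frac12(v^1+v^2)$ with $v^l\in H_l$ and $|v^l|\le C$. The vector $w^l:=e_j+p^{i,l}_je_i$ belongs to $H_l$. For a large constant $C'$, consider the four vectors $v^l\pm C'w^l$. Their average is $v_0$, and each of them, denoted by $v$, satisfies

$$v\in H_1\cup H_2,\qquad|v|\le C_1,\qquad\|v\|_*^2\ge2Q_N,\tag{2.11}$$

for a constant $C_1\ge1$.

We take $c_0:=1/(8C_1)$ and set $\bar\varepsilon:=C_1\varepsilon=1/(8N)$. We shall always have $|U|\le\bar\varepsilon$. Thus $Y\in\mathcal D$ whenever $Y'$ lies in the convex set $\{\min_jg^j\ge1/N\}$.

For a probability vector $\pi$ with $\pi_i=0$, let $v[\pi]$ be the vector $v$ with its $i$-th coordinate replaced by $\pi\cdot v$. Note that $v[\pi]_i=\pi\cdot v[\pi]$ and $|v[\pi]|\le C_1$.

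3\. *Elementary moves.* We use four kinds of moves. In the first three, $F=F'$ and the duration can be prescribed.

3.a. *Translation.* Both processes are shifted by the same vector, at constant speed.

3.b. *Lottery.* The current value of $(Y,Y')$ is the mean of a finitely supported law on $\mathcal D^2$. We draw a point from this law using an increment of $W$, and $(Y,Y')$ follows its conditional expectation. Here $F=F'=0$.

3.c. *Reset.* Suppose that $Y'=x$ and $U^i=p\cdot U$, for a node $(x,p)$. We show that $U^i$ can be changed to any value in $[-\bar\varepsilon,\bar\varepsilon]$, the other coordinates of $U$ being unchanged. The function

$$s\mapsto\Phi^i(x+(1-s)U)-\Phi^i(x-sU)$$

is at least $p\cdot U$ at $s=0$ and at most $p\cdot U$ at $s=1$. Let $s$ be the first point of $[0,1]$ where it equals $p\cdot U$. Translate the pair so that $Y'^j=x_j-sU^j$ for $j\ne i$ and $g^i(Y')=0$. By the choice of $s$, we then also have $g^i(Y)=0$.

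Now use the common driver $F=F'=-\lambda e_i$, with $\lambda>0$. If $dK'^i=\lambda\,dt$ and $K$ is constant, then $Y'$ does not move and $U^i$ increases. Exchanging the roles of $K$ and $K'$ makes $U^i$ decrease. When the desired value is reached, translate $Y'$ back to $x$.

A reset thus consists of three linear moves, of total length at most $C/N$. At the points visited, each coordinate $j\ne i$ is within $\bar\varepsilon$ of $x_j$, and the $i$-th coordinate is at most $x_i+3\bar\varepsilon$. Hence $g^j\ge1/N-4\bar\varepsilon>0$ for $j\ne i$. Also $g^i\ge0$ at the endpoints of the three moves. By convexity, both processes stay in $\mathcal D$.

3.d. *Contraction.* Fix $\lambda_0>0$ with $dC_1e^{-\lambda_0}\le2^{-6}$. Suppose that $U=\alpha\,v[\pi]$ with $0<\alpha\le\varepsilon$, and that

$$(Y',\pi)=(1-s)(x_0,\pi_0)+s(x_1,\pi_1),\qquad0<s<1,$$

where $(x_0,\pi_0)$ and $(x_1,\pi_1)$ are convex combinations of nodes. Let $\Delta:=(\pi_1-\pi_0)\cdot v$. If $\Delta\ne0$, we keep these relations and let

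$$ds_t=\frac{dW^1_t}{h|\Delta|},\qquad d\alpha_t=-\frac{\lambda_0}h\,\alpha_t\,dt,$$

until $s$ reaches $0$ or $1$. Then $F'=0$, $F=\lambda_0U/h$ and $|Z-Z'|_2=\alpha/h$. So b) holds with $L_0:=\lambda_0C_1$. The duration of the move is $h^2$ times the quadratic variation of $\pi\cdot v$. If $\Delta=0$, we send $s$ to $\{0,1\}$ by a lottery instead, keeping $\alpha$ constant.

4\. *The construction.* On $[t_0,t_0+h/2]$, a lottery sends $U$ from $\varepsilon v_0$ to $\varepsilon v$, where $v$ is one of the four vectors of Step 2. On $[t_0+h/2,t_0+h]$, we translate $Y'$ from $0$ to $x^{i,l}$, where $v\in H_l$. We are then at a node $(x,p)$, with $U=\alpha\,v[p]$ and $\alpha=\varepsilon$.

We next perform successive *runs*, each made of $2N+1$ steps. The first step resets $U$ to $\alpha\,v[p_0]$ and translates $Y'$ to $X_0$. The other steps follow a fresh copy of the chain. From the node $(X_k,p_k)$, we reset $U$ to $\alpha\,v[\bar p_k]$ and translate $Y'$ to $\bar X_k$. We then reveal the atom of $\mathcal G_{k+1}$ by finitely many binary questions, with $(Y',\pi)$ following the conditional expectation of $(X_{k+1},p_{k+1})$. Each question is answered by a move of type 3.d. The step ends at the node $(X_{k+1},p_{k+1})$, with $U=\alpha\,v[p_{k+1}]$.

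In the $n$-th step overall, each of the four linear moves lasts $h/(10n^2)$, and the lotteries together last at most $h/(10n^2)$. All these moves take a total time less than $h$.

We interrupt the runs when the total time spent in contractions reaches $h$. Step 5 shows that this happens after finitely many runs, and hence before time $t_0+3h$. At that moment $\alpha=\varepsilon e^{-\lambda_0}$, so that $|U|_1\le2^{-6}\varepsilon$.

We wait until $t_0+3h$, and translate $Y'$ to $0$ in time $h/2$. A last lottery sends $U$ to $\frac\varepsilon2\operatorname{sgn}(U^j)e_j$ with probability $2|U^j|/\varepsilon$, for each $j$, and to $0$ otherwise. This gives a), b) and c).

5\. *Integrability.* Given $v$, let $A$ be the quadratic variation of $\pi\cdot v$ during the contractions of one uninterrupted run. Its law does not depend on the previous runs. By (2.11), $\mathbb E[A]=\|v\|_*^2\ge2Q_N$. By (2.10), the part of $A$ remaining after any stopping time has conditional expectation at most $C_1^2+dC_1^2Q_N\le CQ_N$.

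The energy inequality gives $\mathbb E[A^2]\le CQ_N^2$. The Paley–Zygmund inequality then gives $\mathbb P(A\ge Q_N)\ge c$ for a constant $c>0$. A run with $A\ge Q_N$ spends at least $h^2Q_N=h/m$ in contractions. The number $\nu$ of runs is therefore dominated by a sum of $m$ independent geometric variables with parameter $c$. In particular $\mathbb E[\nu^3]\le Cm^3$, and the number of runs remaining after any stopping time has conditional expectation at most $Cm$.

From any time within a run, the remaining linear moves of that run have conditional expected length at most $C$. Indeed, there are $2N+1$ resets, each of length at most $C/N$, and the translations are controlled by the drift of the chain. All contractions together contribute at most $\lambda_0\bar\varepsilon$ to $\int|F|\,dt$. This proves the first bound in d).

A linear move of the $n$-th step contributes at most $Cn^2/h$ to $\int(|F|^2+|F'|^2)\,dt$. The remaining moves contribute at most $C/h$ in total. The expectation of this integral is thus at most $CN^3\mathbb E[\nu^3]/h$. Since $1/h\le2mN$, the second bound follows. ∎

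**End of the proofs of Theorems 2.1 and 2.2.**

1\. Suppose that (O) fails. Then some $\Phi^i$ is not affine on $\mathcal D$. By (2.1), for $R$ large enough, $\sum_{2^n\ge N_0}1/Q_{2^n}<+\infty$. In this case we set $m_n:=1$. For Theorem 2.2, we set $m_n:=n^2$.

In both cases, $h_n:=1/(m_nQ_{2^n})$ is summable. Choose $n_0\ge1$ such that $2^{n_0}\ge N_0$ and $4\sum_{n\ge n_0}h_n\le T$.

2\. Start from $Y'_0=0$ and $Y_0=c_02^{-n_0}e_1$. Apply Lemma 2.4 on consecutive intervals, with $(N,m)=(2^n,m_n)$ for $n\ge n_0$. As soon as a stage ends with $Y=0$, keep $Y=Y'=0$ until $T$, with zero drivers. Stage $n$ is reached with probability at most $2^{-5(n-n_0)}$. Hence finitely many stages occur almost surely, and $Y_T=Y'_T=0$.

By d),

$$\mathbb E\int_0^T(|F|^2+|F'|^2)\,dt\le C\sum_{n\ge n_0}2^{-5(n-n_0)}(m_n2^n)^4<+\infty.$$

So $K,K'\in\mathbb A^2$. Since $Y$ and $Y'$ are bounded, we also get $Z,Z'\in\mathbb H^2$.

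If $m_n=1$, the number of stages remaining after any stopping time has bounded conditional expectation. Then $\|F\|_1+\|F'\|_1<+\infty$, and $\|Z'\|_2<+\infty$ by (P1) and (P2).

3\. Define

$$f(t,z):=F'_t+(F_t-F'_t)\,\frac{\langle z-Z'_t,\,Z_t-Z'_t\rangle}{|Z_t-Z'_t|_2^2}\,1_{\{Z_t\ne Z'_t\}}.$$

By b), this driver is affine and $L_0$-Lipschitz in $z$, with $f(t,Z_t)=F_t$ and $f(t,Z'_t)=F'_t$. Moreover $|f(t,0)|\le|F'_t|+L_0|Z'_t|_2$. The data $(0,f)$ are therefore standard, and they are bounded when $m_n=1$. Both triples solve (1.1) for these data, and $Y_0\ne Y'_0$. ∎

## 3 Study of the criterion

For a convex $C^1$ function $\psi$, let $B_\psi(y,x):=\psi(y)-\psi(x)-\nabla\psi(x)\cdot(y-x)$. For every $(i,N,R)$-chain with $\mathcal B\le1$, telescoping gives

$$\mathbb E\sum_kB_\psi(X_{k+1},X_k)\le(2R+1)\sup|\nabla\psi|_1.\tag{3.1}$$

### 3.1 Models with any number of modes

We call *modulus* a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $\mathbb R_+$ with $\omega(0)=0$.

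**Proposition 3.1.**

*i) Assume that each $\Phi^i$ is $C^1$, and that $|\nabla\Phi^i(x)-\nabla\Phi^i(y)|_2\le\omega(|x-y|_2)$ on $\mathbb R^d$ for a modulus satisfying $\int_0^1dr/\omega(r)=+\infty$. Then (O) holds.*

*ii) If some $\Phi^i$ is not differentiable at an interior point of $\mathcal D$, then (O) fails.*

**Proof.** 1. Write $\nabla\Phi^i(y)-\nabla\Phi^i(x)=\Delta\,e$, with $\Delta\ge0$ and $|e|_2=1$. For $t>0$,

$$\Phi^i(x)+\nabla\Phi^i(x)\cdot(y-te-x)\le\Phi^i(y-te)\le\Phi^i(y)-t\nabla\Phi^i(y)\cdot e+t\omega(t).$$

Hence $t\Delta\le B_{\Phi^i}(y,x)+t\omega(t)$. Let $b_N:=N\omega(1/N)\ge\omega(1)$. By concavity, $\omega(t)\le b_N(t+1/N)$. Optimising over $t$, we get

$$\Delta^2\le8b_NB_{\Phi^i}(y,x)+2b_N^2/N^2.$$

By (3.1), $1+Q_N(R)\le CN\omega(1/N)$. The series $\sum_N1/(N^2\omega(1/N))$ diverges together with the integral, which proves i).

2\. Keep $X_k$ equal to the point of non-differentiability, and let $p_k$ alternate between two subgradients. This gives $Q_N(R)\ge cN$ for large $N$ and $R$, which proves ii). ∎

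**Example 3.1.**

i) If $\mathcal C$ is a singleton, each $\Phi^i$ is affine. So (1.1) is well posed for bounded data, in every dimension. No irreducibility, copositivity or symmetry is needed.

ii) Suppose that, for each $i$, the rows $P^u_{i,\cdot}$ form a convex set, on which $p\mapsto\min\{\bar c^u_i:P^u_{i,\cdot}=p\}$ is strongly convex. Its conjugate $\Phi^i$ then has a Lipschitz gradient, and (O) holds. This covers relative entropy costs and quadratic costs, in particular Example 3 of [1].

iii) If $\mathcal C$ is finite, (O) holds if and only if each $\Phi^i$ is affine on $\mathcal D$. It fails for the classical obstacles $\Phi^i(y)=\max_{j\ne i}y_j-c$, with $c>0$ and $d\ge3$.

### 3.2 An integral test in dimension 3

Let $d=3$, and read the indices modulo $3$. We can write

$$\Phi^i(y)=y_{i+2}+\phi_i(y_{i+1}-y_{i+2}),$$

where $\phi_i$ is convex with slopes in $[0,1]$. Let $\mu_i:=\phi_i''$, which is a finite measure. Set

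$$\Lambda_i(r):=(\mu_i\otimes\mu_i)\{(s,t):|s-t|\le r\},\qquad\Lambda:=\Lambda_1+\Lambda_2+\Lambda_3.$$

We denote by $I_i$ the open interval described by $y_{i+1}-y_{i+2}$ as $y$ runs over the interior of $\mathcal D$.

**Theorem 3.1.** *Assume that each $\mu_i$ is supported by a compact subset of $I_i$. Then (1.1) has a unique solution for all bounded data if and only if*

$$\int_0^1\frac{dr}{\Lambda(r)}=+\infty.$$

**Proof.** By Theorem 2.1, we must show that this condition is equivalent to (O). Both hold if $\Lambda\equiv0$, so we assume that $\Lambda\not\equiv0$. For a partition of $\mathbb R$ into intervals $J_l$ of the form $(s,s+r]$,

$$\sum_l\mu_i(J_l)^2\le\Lambda_i(r)\le3\sum_l\mu_i(J_l)^2.\tag{3.2}$$

By the Cauchy–Schwarz inequality, $\Lambda(r)\ge cr$ for $r\le1$.

1\. *Upper bound on $Q_N$.* Let $r:=1/(2N)$ and $\psi(x):=\mu_i([x-r,x+r])/(2r)$. Then $\|\psi\|_{L^2}^2\le N\Lambda(1/N)$. For $s\le t$, $\pi\in\partial\phi_i(s)$ and $\pi'\in\partial\phi_i(t)$, we have

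$$|\pi'-\pi|^2\le\Big(\int_{s-r}^{t+r}\psi\Big)^2\le2\Big(\int_s^t\psi\Big)^2+\frac2N\|\psi\|_{L^2}^2.$$

Let $\psi^*$ be the uncentred Hardy–Littlewood maximal function of $\psi$. Let $H$ be a convex function with $H'(x)=\int_{-\infty}^x(\psi^*)^2$. The maximal inequality gives $|H'|\le C\|\psi\|_{L^2}^2$. On $[s,t]$, the function $\psi^*$ dominates the average of $\psi$ over $[s,t]$. Therefore both $B_H(t,s)$ and $B_H(s,t)$ are at least $\frac12(\int_s^t\psi)^2$.

Applying (3.1) to $y\mapsto H(y_{i+1}-y_{i+2})$, we obtain

$$1+Q_N(R)\le CN\Lambda(1/N).$$

Thus (O) holds if the integral diverges.

2\. *Lower bound on $Q_N$.* Choose a segment in the interior of $\mathcal D$ whose image under $y\mapsto y_{i+1}-y_{i+2}$ has length $a_i>0$ and contains the support of $\mu_i$ in its interior. Divide the segment into $n$ equal parts.

Let $X$ be the simple random walk on the $n+1$ division points, which stays in place when it tries to leave the segment. We start it from the uniform law, which is invariant, and run it for $n^2$ steps. We use the subgradients given by the right derivative of $\phi_i$. For large $R$ and $n$, this is an $(i,n^2,R)$-chain.

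Drift occurs only at the two endpoints, so $\mathbb E[\mathcal B]\le C$. At each step, each edge is crossed with probability $1/(n+1)$. Hence $\mathbb E[\mathcal E]\ge n\Lambda_i(a_i/n)/3$, by (3.2). With $a:=\min_ia_i$, Lemma 2.1 gives

$$1+Q_{n^2}(R)\ge c\,n\,\Lambda(a/n).$$

If the integral converges, then $\sum_l2^{-l}/\Lambda(a2^{-l})<+\infty$. Taking $n=2^l$ and using (2.1), we see that (O) fails. ∎

**Corollary 3.1.** *Let $q>1$, $\mathcal C=[0,1]$ and*

$$P^u=\begin{pmatrix}0&u&1-u\\1-u&0&u\\u&1-u&0\end{pmatrix},\qquad\bar c^u_i=2+\big|u-\tfrac12\big|^q.$$

*Then (1.1) has a unique solution for all bounded data if and only if $q\le3$.*

**Proof.** Let $\beta:=1/(q-1)$. We have $\phi_i'(s)=\frac12+\operatorname{sgn}(s)(|s|/q)^\beta$ for $|s|\le q2^{1-q}$, and $\phi_i'$ is constant on each side of this interval. Since $q2^{1-q}<2$ and $(-2,2)\subset I_i$, Theorem 3.1 applies. By (3.2), as $r\to0$,

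$$\Lambda(r)\asymp r^{2\beta}\sum_{1\le l\le1/r}l^{2\beta-2}\asymp\begin{cases}r&\text{if }q<3,\\ r\log(1/r)&\text{if }q=3,\\ r^{2/(q-1)}&\text{if }q>3.\end{cases}$$

The integral diverges exactly in the first two cases. ∎

**Remark 3.1.**

i) For $2<q\le3$, the optimal control is Hölder continuous but not Osgood continuous. So the condition of Proposition 3.1 i) is not necessary.

ii) It is however optimal among conditions on the modulus of continuity. Let $\omega$ be a modulus with $\int_0^1dr/\omega(r)<+\infty$, normalised by $\omega(1)=1$. By concavity, there are $r_0=1$ and $r_{n+1}\le r_n/2$ such that $\omega(r_n)=2^{-n}$. Let $\mu$ be the Cantor measure on $[0,1]$ whose $n$-th generation has $2^n$ intervals of length $r_n$. For $r\le1$,

$$\mu([s,s+r])\le6\,\omega(r),\qquad(\mu\otimes\mu)\{|s-t|\le r\}\ge\omega(r)/2.$$

For small $\lambda>0$, take $\phi'(s)=\lambda\mu((-\infty,s])$, $\mathcal C=[0,\lambda]$ and $P^u$ as in Corollary 3.1. Let the cost be the convex conjugate of $\phi$ plus a large constant. Then each $\nabla\Phi^i$ has modulus $\omega$, and uniqueness fails by Theorems 3.1 and 2.1.

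## A Appendix: proof of Proposition 2.1

1\. *A comparison inequality.* Consider two processes $dY=-F\,dt-dK+Z\,dW$ and $d\bar Y=-\bar F\,dt-d\bar K+\bar Z\,dW$ in $\mathbb S^2$, with $K,\bar K\in\mathbb A^2$ and all integrands in $\mathbb H^2$. For $0<\lambda<1$, let $U:=Y-(1-\lambda)\bar Y$. We have $\Phi^i(Y)\le\Phi^i((1-\lambda)\bar Y)+\max_jU^j$. By concavity of $g^i$, this gives

$$\max_jU^j-U^i\ge\lambda\hat c+(1-\lambda)g^i(\bar Y)-g^i(Y).$$

Let $B^i_\lambda$ be the random set of times at which the right-hand side is nonpositive.

We apply Itô's formula to the convex function $\beta^{-1}\log\sum_je^{\beta U^j}$. Its gradient is a probability vector, whose $i$-th coordinate tends to $0$ outside $B^i_\lambda$ as $\beta\to\infty$. The second order term and the term in $d\bar K$ have a favourable sign. By dominated convergence,

$$\max_jU^j_\sigma\le\mathbb E_\sigma\Big[\max_jU^j_\tau+\int_\sigma^\tau\max_j\big(F^j-(1-\lambda)\bar F^j\big)\,dt+\sum_i\int_\sigma^\tau1_{B^i_\lambda}\,dK^i\Big].\tag{A.1}$$

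2\. *Estimates and uniqueness.* If $Y$ is a solution and $\bar Y$ is $\mathcal D$-valued, the last sum in (A.1) vanishes, and we can let $\lambda\to0$. Taking $\bar Y=Y'$ and then exchanging the roles, we obtain (2.3), and hence uniqueness.

Taking $\bar Y_t=\mathbb E_t[Y_\tau]$, we obtain

$$\mathbb E_\sigma[K^i_\tau-K^i_\sigma]\le\mathbb E_\sigma\int_\sigma^\tau(\max_jF^j-F^i)\,dt.$$

A continuous submartingale of finite variation is nondecreasing. Therefore $0\le dK^i\le(\max_jF^j-F^i)\,dt$, which gives (2.2).

3\. *Penalisation.* For $y\in\mathbb R^d$, let $\Pi(y)$ be the componentwise infimum of the points of $\mathcal D$ lying above $y$. Such points exist because $\mathbb R\mathbf 1\subset\mathcal D$, and $\Pi(y)\in\mathcal D$ because each $\Phi^i$ is nondecreasing. The map $\Pi$ is nondecreasing and commutes with translations along $\mathbf 1$, so it is $1$-Lipschitz. In particular $|\Pi(y)-y|\le2\operatorname{dist}(y,\mathcal D)$. By minimality, $\Pi^i(y)>y_i$ implies $g^i(\Pi(y))=0$.

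Let $(Y^n,Z^n)$ solve the Lipschitz BSDE with terminal value $\xi$ and driver $F+n(\Pi(y)-y)$. Set $K^n:=n\int_0^\cdot(\Pi(Y^n)-Y^n)\,dt$. We have

$$Y^n_t=\mathbb E_t\Big[e^{-n(T-t)}\xi+\int_t^Tne^{-n(s-t)}\Pi(Y^n_s)\,ds\Big]+\mathbb E_t\int_t^Te^{-n(s-t)}F_s\,ds.$$

The first term belongs to $\mathcal D$ by convexity, and so

$$|\Pi(Y^n_t)-Y^n_t|\le2\,\mathbb E_t\int_t^Te^{-n(s-t)}|F_s|\,ds.$$

By the Cauchy–Schwarz and Doob inequalities, $\eta_n:=\sup_t|\Pi(Y^n_t)-Y^n_t|$ tends to $0$ in $L^2$. Let $F^*$ be the Hardy–Littlewood maximal function of $t\mapsto|F_t|$. Then

$$|K^n_T|\le\Xi:=2\int_0^T\mathbb E_t[F^*_t]\,dt\in L^2\qquad\text{for all }n.$$

In particular, $(Y^n)$ is bounded in $\mathbb S^2$.

4\. *Convergence.* We have $g^i(Y^n)\ge-2\eta_n$ at all times, and $g^i(Y^n)\le2\eta_n$ on the support of $dK^{n,i}$. Applying (A.1) to $Y^n$ and $Y^m$, we get

$$\max_j\big(Y^{n,j}_t-(1-\lambda)Y^{m,j}_t\big)\le\mathbb E_t\Big[\lambda|\xi|+\lambda\int_0^T|F|\,ds+d\,\Xi\,1_{\{2\eta_n+2\eta_m\ge\lambda\hat c\}}\Big].$$

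The same holds with $n$ and $m$ exchanged. We use Doob's inequality, let $n,m\to\infty$, and then let $\lambda\to0$. This shows that $(Y^n)$ is a Cauchy sequence in $\mathbb S^2$. By Itô's formula,

$$\mathbb E\int_0^T|Z^n-Z^m|_2^2\,dt\le4d\,\mathbb E\Big[\Xi\,\sup_t|Y^n_t-Y^m_t|\Big]\longrightarrow0.$$

Thus $(Y^n,Z^n,K^n)$ converges in $\mathbb S^2\times\mathbb H^2\times\mathbb S^2$ to a triple $(Y,Z,K)$, with $K\in\mathbb A^2$, which satisfies the first line of (1.1). Since $\eta_n\to0$, the process $Y$ is $\mathcal D$-valued. Finally, along a subsequence converging uniformly almost surely,

$$0\le\int_0^Tg^i(Y)\,dK^i=\lim_n\int_0^Tg^i(Y^n)\,dK^{n,i}\le\lim_n2\eta_n\Xi=0.\qquad∎$$
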